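\documentclass[reqno]{amsart}
\usepackage[left=2.8cm,right=2.8cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathbf E}
\newcommand{\g}{\mathfrak g}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Green functions and the exact form of the Erd\H{o}s--Tur\'an inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal lower bound for the logarithmic height of a polynomial in terms of the angular discrepancy of its zeros, both divided by the degree, for every value of the discrepancy. The sharp constant $1.7593\ldots$ of Carneiro and Milinovich corresponds to one end of this curve. At the other end, where the zeros equidistribute, the best constant is $1.6864\ldots$. The result extends to a one-parameter family of heights and also gives the exact form of the inequality of Shu and Wang. For a prescribed sector we reduce the problem to an explicit four-parameter family, and we determine the best constant for small height, which is approximately $1.387$.
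\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Erd\H{o}s and Tur\'an \cite{ET} showed that a polynomial which is small on the unit circle has zeros with nearly equidistributed angles. We determine the exact relation between these two properties by solving an extremal problem for Hilbert transforms. The results on polynomials come first.

All polynomials in this paper have the form
\[
P(z)=\prod_{j=1}^N\big(z-\rho_je^{i\theta_j}\big)=z^N+\dots+a_0,\qquad N\ge1,\quad a_0\ne0.
\]
Let $\lambda$ be the uniform probability measure on $\T=\R/2\pi\mathbb Z$. For an interval $I\subset\T$, put $|I|=\lambda(I)$ and $N(I;P)=\#\{j:\theta_j\in I\}$. The {\it discrepancy} and the two usual {\it heights} of $P$ are
\[
\D(P)=\sup_I\big|N(I;P)-|I|N\big|,\qquad
H(P)=\max_{|z|=1}\frac{|P(z)|}{\sqrt{|a_0|}},\qquad
h(P)=\int_\T\log^+\frac{|P(e^{i\theta})|}{\sqrt{|a_0|}}\dd\lambda(\theta).
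\]
They satisfy $0\le h(P)\le\log H(P)$.

The inequality $\D(P)\le C\sqrt{N\log H(P)}$ was proved in \cite{ET} with $C=16$, and by Ganelius \cite{G} with $C=2.619\ldots$. Shu and Wang \cite{SW} reached $C=\sqrt2$, which is optimal by examples of Amoroso and Mignotte \cite{AM}. The stronger inequality
\begin{equation}\label{ETh}
\D(P)\le C\sqrt{N\,h(P)}
\end{equation}
is due to Mignotte \cite{M}, with the constant of Ganelius. Soundararajan \cite{S} obtained $C=8/\pi$, and Carneiro, Das, Florea, Kumchev, Malik, Milinovich, Turnage-Butterbaugh and Wang \cite{AIM} obtained $C=4/\sqrt\pi$. Very recently, Carneiro and Milinovich \cite{CM} proved that the best constant in \eqref{ETh} is
\[
\mathscr C=h(z-1)^{-1/2}=1.7593\ldots,
\]
with equality only for $(z-\alpha)^N$, $|\alpha|=1$.

These extremal polynomials have $\D(P)=N$, so they say little about the case $h(P)=o(N)$, in which \eqref{ETh} yields equidistribution. We find the optimal bound for every value of $\D(P)/N$. Put
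\[
\Lambda(d)=\sup_{r\ge0}\,(dr-\log\cosh r)=\frac{(1+d)\log(1+d)+(1-d)\log(1-d)}2=\sum_{n\ge1}\frac{d^{2n}}{2n(2n-1)}.
\]
For $0<d<1$ and $0\le s\le\Lambda(d)$, let $r$ be the largest solution of $dr-\log\cosh r=s$, let $b=2\arcsin(\tanh r)$, and define
\begin{equation}\label{eta}
u(\theta)=\arccosh\frac{\cos(\theta/2)}{\cos(b/2)}-d\,\arccosh\frac{\tan(b/2)}{\tan(\theta/2)},\qquad
\eta_s(d)=\frac1\pi\int_0^bu^+(\theta)\dd\theta,
\end{equation}
where $u^+=\max\{u,0\}$. We complete the definition by $\eta_s(1)=\int_\T(\log|e^{i\theta}-1|-s)^+\dd\lambda$, and by $\eta_s(d)=0$ if $d=0$ or $s>\Lambda(d)$. We write $\eta=\eta_0$.

\begin{theorem}\label{T1}
Every polynomial $P$ of degree $N$ satisfies
\[
h(P)\ge N\,\eta\big(\D(P)/N\big).
\]
For each $0<d\le1$ there are polynomials $P_N$ of degree $N$ with $\D(P_N)/N\to d$ and $h(P_N)/N\to\eta(d)$. The function $d/\sqrt{\eta(d)}$ is strictly increasing on $(0,1]$, equals $\mathscr C$ at $d=1$, and tends to
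\[
C_0=\sqrt{\frac{\pi\cosh t_0}{2t_0}}=1.6864\ldots
\]
as $d\to0$, where $t_0=1.9150\ldots$ is the positive root of $t=2\tanh t$. In particular,
\[
\D(P)\le\big(C_0+o(1)\big)\sqrt{N\,h(P)}\qquad\text{as }h(P)/N\to0,
\]
and $C_0$ is best possible.
\end{theorem}

Thus Theorem \ref{T1} contains the inequality of \cite{CM} and is strictly stronger whenever $\D(P)<N$. The parameter $s$ belongs to the heights
\[
h_s(P)=\int_\T\log^+\frac{|P(e^{i\theta})|}{e^{sN}\sqrt{|a_0|}}\dd\lambda(\theta)\qquad(s\ge0).
\]
These link $h$ and $H$, since $h_0=h$ and since $h_s(P)=0$ exactly when $sN\ge\log H(P)$.

\begin{theorem}\label{T2}
For every $s\ge0$ and every polynomial $P$ of degree $N$,
\[
h_s(P)\ge N\,\eta_s\big(\D(P)/N\big)\qquad\text{and}\qquad\log H(P)\ge N\,\Lambda\big(\D(P)/N\big).
\]
Both bounds are optimal in the sense of Theorem \ref{T1}, for all $0<d\le1$ and $0\le s\le\Lambda(d)$.
\end{theorem}

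The theorem of Shu and Wang follows on keeping the first term of the series for $\Lambda$. If the interval is fixed in advance, the constant drops further.

\begin{theorem}\label{T3}
Fix a closed interval $I$ with $0<|I|<1$. Then
\[
\big|N(I;P)-|I|N\big|\le\big(C_1+o(1)\big)\sqrt{N\,h(P)}\qquad\text{as }h(P)/N\to0,
\]
where $C_1\approx1.387$ is the absolute constant defined in \eqref{C1}. It is best possible for each such $I$.
\end{theorem}

{\sc Remark.} Optimality always refers to the limit $N\to\infty$. We do not determine the extremal polynomials of a fixed degree.

\subsection{Fourier optimization}
Let $\psi(\theta)=\log|2\sin(\theta/2)|$, so that $\widehat\psi(0)=0$ and $\widehat\psi(n)=-1/(2|n|)$ for $n\ne0$. Fourier coefficients and convolutions of functions on $\T$ are taken with respect to $\lambda$. On $\T$ and on $\R$, the Hilbert transform $\HH$ is the Fourier multiplier $-i\operatorname{sgn}$.

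Let $\mathcal A$ be the class of measurable functions $k:\T\to[0,1]$. For $k\in\mathcal A$, the function $g_k=-\psi*k$ is absolutely continuous with mean zero, and
\begin{equation}\label{gk}
g_k'=-\tfrac12\HH(k).
\end{equation}

\noindent{\it Extremal Problem {\rm(EP)}.} Let $s,\ell,d\ge0$ with $\ell<1$ and $m:=\ell+d\le1$, and let $I=[-\pi\ell,\pi\ell]$. Find
\[
\E_s(\ell,d)=\sup_{k\in\mathcal A}\V(k),\qquad\text{where}\quad
\V(k)=m\min_Ig_k+(1-m)\min_\T g_k-s\big(1-\widehat k(0)\big).
\]
Nothing is lost in passing from polynomials to this problem.

\begin{theorem}\label{T4}
If $N(I;P)\ge(\ell+d)N$, then $h_s(P)\ge N\,\E_s(\ell,d)$. There are polynomials $P_N$ of degree $N$ satisfying this hypothesis for which $h_s(P_N)/N\to\E_s(\ell,d)$.
\end{theorem}

The solution uses the following {\it magic functions}. For $0\le a<c<b\le\pi$ and $|\theta|\le\pi$, let
\begin{equation}\label{magic}
\tau(\theta)=\left|\frac{\cos\theta-\cos b}{\cos\theta-\cos a}\right|^{1/2},\qquad
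k_{a,b,c}(\theta)=\begin{cases}1,&a<|\theta|<c,\\0,&c<|\theta|<b,\\ \frac2\pi\arctan\big(\tau(\theta)/\tau(c)\big),&\text{otherwise}.\end{cases}
\end{equation}
Put also $k_{a,b,a}=0$ and $k_{a,b,b}=1$. Since $\tau$ decreases from $\infty$ to $0$ on $(a,b)$, the function $k_{a,b,c}$ increases with $c$.

\begin{theorem}\label{T5}
The following statements hold.
\begin{enumerate}
\item[(i)] $\E_s(\ell,d)\ge\E_s(0,d)=\eta_s(d)$.
\item[(ii)] The supremum in {\rm(EP)} is attained at $k_{a,b,c_2}-k_{a,b,c_1}$ for some $0\le a\le c_1\le\pi\ell\le c_2\le b\le\pi$ with $a<b$.
\item[(iii)] For fixed $0<\ell<1$, we have $\E_0(\ell,d)/d^2\to C_1^{-2}$ as $d\to0$.
\end{enumerate}
\end{theorem}

Section \ref{S2} proves Theorem \ref{T4} and deduces Theorems \ref{T1}--\ref{T3}. Part (i) of Theorem \ref{T5} occupies Sections \ref{S3}--\ref{S5}, and the other parts are proved in Section \ref{S6}.

The use of smoothed sums and Hilbert transforms comes from \cite{S,AIM}. From \cite{CM} we take two ideas: to control the oscillation of the Hilbert transform, which is what the condition $0\le k\le1$ does, and to split the argument according to the size of $\ell/d$. The function $\mathfrak F$ of \cite{AIM} and the function $\Phi$ of \cite[\S4.2]{CM} arise from limiting cases of \eqref{magic} on the line. For the maximum norm, polynomials with a multiple zero were studied in \cite{LSV,AM}, and the case $s=\Lambda(d)$ of the measure in Section \ref{S4} is among the equilibrium measures of \cite{SW}. What we add is an exactly matching pair of test function and measure for each $(d,s)$, and a comparison of different parameters by means of Green functions.

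\section{From polynomials to the extremal problem}\label{S2}

\subsection{Schur's reduction}\label{Schur}
For a probability measure $\mu$ on $\T$, put $U_\mu=\psi*\mu$ and $h_s(\mu)=\int(U_\mu-s)^+\dd\lambda$. Let $\mu_P=\frac1N\sum_j\delta_{\theta_j}$. Following Schur \cite{Schur}, we use $|z-\rho e^{i\theta}|\ge\sqrt\rho\,|z-e^{i\theta}|$ for $|z|=1$ to get
\begin{equation}\label{schur}
h_s(P)\ge N\,h_s(\mu_P),
\end{equation}
with equality if all zeros lie on the unit circle.

Let $\mathcal M$ be the set of probability measures with $\mu(I)\ge m$. It is convex and, as $I$ is closed, weakly compact. Each $\mu\in\mathcal M$ is a weak limit of measures $\mu_{P_N}\in\mathcal M$, where $P_N$ has its zeros on the unit circle: use $\lceil N\mu(I)\rceil$ points of $I$ to approximate $\mu|_I$, and the remaining points for the rest. By Parseval's identity, weak convergence of measures implies $L^2$ convergence of their potentials. Hence $h_s$ is weakly continuous. Since $\psi$ is also upper semicontinuous, we obtain
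\begin{equation}\label{approx}
\frac{h_s(P_N)}N\to h_s(\mu),\qquad\limsup_{N\to\infty}\frac{\log H(P_N)}N\le\max U_\mu.
\end{equation}

\subsection{Smoothed sums and duality}
For $\mu\in\mathcal M$ and $k\in\mathcal A$, Fubini's theorem gives
\[
B(\mu,k):=\int(1-k)(U_\mu-s)\dd\lambda=\int g_k\dd\mu-s\big(1-\widehat k(0)\big).
\]
The first expression shows that $\max_kB(\mu,k)=h_s(\mu)$, and the second that $\min_\mu B(\mu,k)=\V(k)$. In particular,
\begin{equation}\label{weak}
\V(k)\le B(\mu,k)\le h_s(\mu).
\end{equation}
The minimax theorem \cite{Sion} states that $\max\min=\min\max$ for a function on a product of compact convex sets that is affine and continuous in each variable. Giving $\mathcal A$ the weak topology of $L^2$, we conclude that
\begin{equation}\label{dual}
\E_s(\ell,d)=\max_{k\in\mathcal A}\V(k)=\min_{\mu\in\mathcal M}h_s(\mu).
\end{equation}
Theorem \ref{T4} follows from \eqref{schur}, \eqref{approx} and \eqref{dual}. Note also that $\E_s(\ell,d)$ is convex in $(d,s)$, being a supremum of affine functions.

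\subsection{Conclusion}
Assume Theorem \ref{T5}. We also use two facts from \S\ref{measure}: $\eta_s(d)>0$ if $s<\Lambda(d)$, while for $s=\Lambda(d)$ there is a probability measure with $\mu(\{0\})=d$ and $U_\mu\le s$ everywhere.

Taking complements and then shrinking, we find a closed interval $I$, possibly a point, with $N(I;P)-|I|N=\D(P)$. After a rotation, Theorems \ref{T4} and \ref{T5}(i) give the first inequality of Theorem \ref{T2}. The choice $s=N^{-1}\log H(P)$ gives the second.

Let $s\le\Lambda(d)$, and take $P_N$ from Theorem \ref{T4} with $\ell=0$. Then $\D(P_N)/N\ge d$ and $\eta_s(\D(P_N)/N)\le\eta_s(d)+o(1)$. The function $\eta_s$ is convex, vanishes at $0$ and is positive on $(d,1]$, so it is strictly increasing on $[d,1]$. Hence $\D(P_N)/N\to d$. Optimality for $H$ follows from the case $s=\Lambda(d)$ and \eqref{approx}. This proves Theorem \ref{T2}.

Theorem \ref{T1} is the case $s=0$, together with Proposition \ref{scaling} below. Theorem \ref{T3} follows from Theorems \ref{T4} and \ref{T5}(iii), applied to $I$ and to the closure of its complement, since $h(P)/N\to0$ forces $\D(P)/N\to0$.

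\section{Hilbert transforms and Green functions}\label{S3}

\subsection{The magic functions}
With $\tau$ as in \eqref{magic}, put
\[
\g_{a,b}(\theta,c)=\log\left|\frac{\tau(\theta)+\tau(c)}{\tau(\theta)-\tau(c)}\right|\qquad(a<\theta,c<b).
\]

\begin{lemma}\label{Lmagic}
Let $k=k_{a,b,c}$. On $[0,\pi]$, the function $\HH(k)$ equals $\frac1\pi\g_{a,b}(\cdot,c)$ in $(a,b)$ and vanishes elsewhere. Moreover,
\begin{equation}\label{V}
\V(k)=\frac1{2\pi^2}\int_a^b\big(\pi m\,\mathbf 1_{\theta>\pi\ell}-\theta\big)\,\g_{a,b}(\theta,c)\dd\theta-\beta s,\qquad\beta=\frac2\pi\arctan\tau(c).
\end{equation}
\end{lemma}

\begin{proof}
For $|z|<1$ let
\begin{equation}\label{w}
w(z)=\left(\frac{1-2z\cos b+z^2}{1-2z\cos a+z^2}\right)^{1/2},\qquad w(0)=1.
\end{equation}
We have $w^2=(X-\cos b)/(X-\cos a)$ with $X=(z+1/z)/2\notin[-1,1]$. Hence $\re w>0$, and $\im w>0$ when $\im z>0$. So $w(e^{i\theta})$ equals $i\tau(\theta)$ on $(a,b)$ and $\tau(\theta)$ on $(0,a)\cup(b,\pi)$.

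The arctangent maps the right half-plane onto the strip $0<\re\zeta<\pi/2$. Its boundary value at $it$ has imaginary part $\frac12\log|(1+t)/(1-t)|$, and real part $0$ or $\pi/2$ according as $|t|<1$ or $|t|>1$. Thus $\frac2\pi\arctan(w/\tau(c))$ is real at the origin and has bounded real part with boundary values $k$. Its imaginary part gives the stated formula for $\HH(k)$, and its value at the origin gives $\widehat k(0)=1-\beta$.

By \eqref{gk}, the even function $g_k$ is non-increasing on $[0,\pi]$. Therefore
\begin{equation}\label{V2}
\V(k)=m\big(g_k(\pi\ell)-g_k(\pi)\big)+g_k(\pi)-\beta s.
\end{equation}
Since $g_k$ has mean zero, $g_k(\pi)=\frac1\pi\int_0^\pi\theta g_k'(\theta)\dd\theta$, and \eqref{V} follows.
\end{proof}

\subsection{A comparison principle}
For $p,q\ge0$, let $G_{p,q}$ be the Green function of the slit strip
\[
\Omega_{p,q}=\{\zeta:-p<\re\zeta<1+q\}\setminus\big((-\infty,0]\cup[1,\infty)\big).
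\]
The continuation of $\tau$ from $(a,b)$ maps the strip $0<\re\zeta<\pi$, slit along $(0,a]$ and $[b,\pi)$, conformally onto the right half-plane. So $\g_{a,b}$ is the Green function of that domain, and
\[
\g_{a,b}\big(a+(b-a)x,\,a+(b-a)y\big)=G_{p,q}(x,y),\qquad p=\frac a{b-a},\quad q=\frac{\pi-b}{b-a}.
\]
For a bounded real function $W$ on $(0,1)$, which may change sign, put $T_{p,q}W(\zeta)=\int_0^1G_{p,q}(\zeta,y)W(y)\dd y$.

\begin{lemma}\label{compare}
Let $p\le p'$ and $q\le q'$, and suppose that $T_{p,q}W\ge0$ on $(0,1)$. Then $T_{p',q'}W\ge T_{p,q}W$ on $(0,1)$. The inequality is strict unless $(p,q)=(p',q')$ or $T_{p,q}W\equiv0$.
\end{lemma}

\begin{proof}
Let $\Omega\subset\Omega'$ be the two domains, and extend $f=T_{p,q}W$ and $\tilde f=T_{p',q'}W$ by zero outside them. Both Green functions vanish at the boundary and at infinity. Both are at most $\log^+(1/|\zeta-y|)+O(1)$, by comparison with the doubly slit plane. Hence $f$ and $\tilde f$ are continuous and vanish at infinity. As $f$ is harmonic in $\Omega\setminus(0,1)$, the minimum principle gives $f\ge0$ everywhere.

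The difference $f-\tilde f$ is harmonic in $\Omega$. Near a point of $\Omega'\setminus\Omega$ the function $\tilde f$ is harmonic, while $f$ vanishes at that point and is non-negative around it. So $f-\tilde f$ is subharmonic in $\Omega'$, and therefore $f\le\tilde f$. Equality at one point of $\Omega'$ forces $f\equiv\tilde f$. If $\Omega\ne\Omega'$, then $\tilde f$ vanishes on an open subset of each half of $\Omega'\setminus\R$, and hence identically.
\end{proof}

\subsection{Moments}
When $a=0$, put $y=\sin(\theta/2)/\sin(b/2)$, let $y_0$ be its value at $\theta=c$, and let $y_1=\sqrt{1-y_0^2}$. Then $\tau=\sqrt{1-y^2}/y$ and $\g_{0,b}(\theta,c)=\Gamma(y)$, where
\begin{equation}\label{Gamma}
\Gamma(y)=\log\left|\frac{y_0\sqrt{1-y^2}+y_1y}{y_0\sqrt{1-y^2}-y_1y}\right|,\qquad
\Gamma'(y)=\frac{2y_0y_1}{(y_0^2-y^2)\sqrt{1-y^2}}.
\end{equation}
Since $\Gamma(0)=\Gamma(1)=0$, integration by parts against $(y^n-y_0^n)/n$ gives
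\begin{equation}\label{moments}
\int_0^1y^{n-1}\Gamma(y)\dd y=\frac{2y_0y_1}n\int_0^1\frac{y^n-y_0^n}{y^2-y_0^2}\,\frac{\mathrm dy}{\sqrt{1-y^2}}\qquad(n\ge1).
\end{equation}

\section{The case of a single point}\label{S4}

In this section $\ell=0$. If $d=0$, then $\E_s(0,0)=h_s(\lambda)=0$. If $d=1$, then $\mathcal M=\{\delta_0\}$, so $\E_s(0,1)=\eta_s(1)$, and $\max U_{\delta_0}=\log2=\Lambda(1)$. We now take $0<d<1$ and $0\le s\le\Lambda(d)$, with $r$, $b$ and $u$ as in \eqref{eta}.

\subsection{The extremal measure}\label{measure}
Put $\sigma=\sin(b/2)=\tanh r$ and $\gamma=d/\sigma$. Since $r$ is the largest root, $\gamma\le1$, with equality exactly when $s=\Lambda(d)$. Let $w$ be given by \eqref{w} with $a=0$. By Herglotz's theorem there is an even probability measure $\mu$ with
\begin{equation}\label{herglotz}
\int_\T\frac{e^{it}+z}{e^{it}-z}\dd\mu(t)=\gamma\,w(z)+\frac{1-\gamma}{w(z)}.
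\end{equation}
The right side is continuous and purely imaginary at $e^{i\theta}$ for $0<|\theta|<b$, and it is asymptotic to $2d/(1-z)$ as $z\to1$. So $\mu(\{0\})=d$, and the remaining mass lies in $b\le|\theta|\le\pi$.

\begin{lemma}
We have $U_\mu(\theta)=s+u(|\theta|)$ for $0<|\theta|<b$, and $U_\mu(\theta)=s$ for $b\le|\theta|\le\pi$.
\end{lemma}

\begin{proof}
Let $v=(1+z)/(1-z)$, so that $w^2=1+\sigma^2(v^2-1)$ and $2zv'=v^2-1$. We claim that
\begin{equation}\label{log}
\int_\T\log(1-ze^{-it})\dd\mu(t)=\log\frac{(1-z)(v+w)}2-d\,\log\frac{\sigma v+w}{1+\sigma}.
\end{equation}
Both sides vanish at $0$. The operator $2z\,\mathrm d/\mathrm dz$ sends the two logarithms on the right to $1-1/w$ and $(w-1/w)/\sigma$, and it sends the left side to $1$ minus \eqref{herglotz}. This proves the claim.

Now take real parts and radial limits, noting that $v(e^{i\theta})=i\cot(\theta/2)$. For $b\le\theta\le\pi$ we have $w=\tau$, and the two fractions in \eqref{log} have moduli $1/\cosh r$ and $e^{-r}$. This gives $U_\mu=s$. For $0<\theta<b$ we have $w=i\tau$, and these moduli are multiplied by the exponentials of the two inverse hyperbolic cosines in \eqref{eta}.
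\end{proof}

Consequently $h_s(\mu)=\eta_s(d)$. On $(0,b)$, the derivative of $U_\mu$ is half the imaginary part of \eqref{herglotz}, that is,
\[
2u'=\gamma\tau-(1-\gamma)/\tau.
\]
If $s=\Lambda(d)$, then $u$ increases to $u(b)=0$, so $U_\mu\le s$. Hence $\E_s(0,d)=0=\eta_s(d)$ for all $s\ge\Lambda(d)$.

If $s<\Lambda(d)$, then $u$ first increases from $-\infty$ and then decreases to $u(b)=0$. So there is a point $c\in(0,b)$ with $u<0$ on $(0,c)$ and $u>0$ on $(c,b)$. In particular $\eta_s(d)>0$. For any $t\in(0,b)$ and $k=k_{0,b,t}$, the function $g_k$ equals its minimum on $b\le|\theta|\le\pi$. Therefore
\begin{equation}\label{match}
\V(k_{0,b,t})=B(\mu,k_{0,b,t})=\frac1\pi\int_t^bu(\theta)\dd\theta.
\end{equation}
At $t=c$ this equals $h_s(\mu)$. By \eqref{weak}, $\E_s(0,d)=\eta_s(d)$ and $k_{0,b,c}$ is extremal.

\subsection{Dependence on $d$}

\begin{proposition}\label{scaling}
The function $\eta(d)/d^2$ is strictly decreasing on $(0,1]$, and it tends to $C_0^{-2}=0.3516\ldots$ as $d\to0$.
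\end{proposition}

\begin{proof}
Let $s=0$, $d<1$, $q=(\pi-b)/b$ and $W(y)=\pi d/b-y$. By \eqref{V} and \eqref{match},
\[
\frac{b^2}{2\pi^2}\,T_{0,q}W(t/b)=\frac1\pi\int_t^bu(\theta)\dd\theta\qquad(0<t<b).
\]
This is positive, because $u$ is first negative and then positive, and $\int_0^bu=\pi\int U_\mu\dd\lambda=0$. For $0<\kappa<1$, use $k_{0,\kappa b,\kappa c}$ in (EP) with $\kappa d$ in place of $d$. The weight $W$ is unchanged and $q$ increases to some $q'$. Lemma \ref{compare} gives
\[
\eta(\kappa d)\ge\frac{(\kappa b)^2}{2\pi^2}\,T_{0,q'}W(c/b)>\kappa^2\eta(d).
\]
The monotonicity extends to $d=1$ by continuity, since $\mu\to\delta_0$ weakly as $d\to1$.

As $d\to0$ we have $r/d\to2$ and $b/d\to4$. Since $u^+\le r$, dominated convergence yields
\[
\frac{\eta(d)}{d^2}\to\frac4\pi\int_0^1\Big(2\sqrt{1-x^2}-\arccosh\frac1x\Big)^+\dd x=\frac{2t_0}{\pi\cosh t_0}.
\]
Indeed, the integrand is positive for $1/\cosh t_0<x<1$, with primitive $x\sqrt{1-x^2}-x\arccosh(1/x)$.
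\end{proof}

\subsection{Locating the sign change}

\begin{lemma}\label{clower}
If $0\le s<\Lambda(d)$, then $2\sin(c/2)\ge d$.
\end{lemma}

\begin{proof}
The function $V=U_\mu-d\,\psi$ is the potential of a mass $1-d$ lying outside $(-b,b)$. It is even and concave on $(-b,b)$, so $s=U_\mu(c)\le d\,\psi(c)+V(0)$. It suffices to show that $V(0)-s\le d\log(1/d)$.

If $d\ge\frac12$, then $V(0)\le(1-d)\log2\le d\log(1/d)$, by concavity of the last expression.

Let $d<\frac12$. Letting $\theta\to0$ in \eqref{eta} gives $V(0)-s=r-d\log(4\sinh r)$. With $x=r/d\ge1$, we must therefore prove
\begin{equation}\label{need}
x-\log x\le\log4+\log(\sinh r/r).
\end{equation}
We have $\log\cosh r\le dr<r/2$, which forces $r<5/4$. Put $y=r^2/6$, so that $y^2<0.07$. The standard inequalities $\tanh t\ge3t/(3+t^2)$ and $\log(1+t)\ge2t/(2+t)$ give
\[
\log\cosh r\ge\tfrac32\log(1+2y)\ge\frac{r^2}{2(1+y)}.
\]
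Hence $x\le2(1+y)$. Since $\sinh r/r\ge1+y$, the left side of \eqref{need} minus the right side is at most
\[
2-\log8+2\big(y-\log(1+y)\big)\le2-\log8+y^2<0.\qedhere
\]
\end{proof}

\section{The worst interval is a point}\label{S5}

We finish the proof of Theorem \ref{T5}(i). As $\E_s\ge0$, we may assume that $\ell>0$, $0<d<1$ and $s<\Lambda(d)$.

\subsection{Short intervals: $\ell\le d/7$}
Take the extremal function $k=k_{0,b,c}$ of \S\ref{measure}, and put $f=g_k-g_k(\pi)$. Comparing \eqref{V2} with the same formula for $\ell=0$ gives
\[
\V(k)-\eta_s(d)=(d+\ell)f(\pi\ell)-d\,f(0).
\]
Let $\varepsilon=\ell/d$, and let $Y$ be the value at $\theta=\pi\ell$ of the variable $y$ in \eqref{Gamma}. Lemma \ref{clower} gives $Y/y_0\le\pi\varepsilon<1$. For $y<y_0$ we have
\[
\Gamma(y)=2\arcsinh\frac{y_1y}{\sqrt{y_0^2-y^2}}\le\frac{2y_1y}{\sqrt{y_0^2-y^2}}.
\]
From this and \eqref{moments},
\[
\int_0^Y\Gamma\le2y_0y_1\Big(1-\sqrt{1-\pi^2\varepsilon^2}\Big),\qquad
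\int_0^1\Gamma\ge2y_0y_1\int_0^1\frac{\mathrm dy}{(1+y)\sqrt{1-y^2}}=2y_0y_1.
\]
Now $2\pi f(\theta)=\int_\theta^b\g_{0,b}(t,c)\dd t$, and $\mathrm d\theta/\mathrm dy$ increases with $y$. Hence
\[
\frac{f(\pi\ell)}{f(0)}\ge\frac{\int_Y^1\Gamma}{\int_0^1\Gamma}\ge\sqrt{1-\pi^2\varepsilon^2}>\frac1{1+\varepsilon}.
\]
The last step holds because $\pi^2\varepsilon(1+\varepsilon)^2\le64\pi^2/343<2$. Thus $\V(k)>\eta_s(d)$.

\subsection{A sufficient condition}
In the remaining cases we find a magic function for which, in the notation of \eqref{V},
\begin{equation}\label{goal}
\V(k)+\beta s\ge0.364\,d^2\qquad\text{and}\qquad\beta\,\Lambda(d)\le0.364\,d^2.
\end{equation}
This is enough. Indeed, $\eta_s(d)$ is convex in $s$ and vanishes at $s=\Lambda(d)$, so Proposition \ref{scaling} gives
\[
\V(k)\ge0.364\,d^2\Big(1-\frac s{\Lambda(d)}\Big)>\eta(d)\Big(1-\frac s{\Lambda(d)}\Big)\ge\eta_s(d).
\]
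The function $\Lambda(d)/d^2$ is increasing. It is less than $0.546$ at $d=2/3$ and less than $0.601$ at $d=7/8$. So the second condition in \eqref{goal} holds if
\begin{equation}\label{beta}
d\le\tfrac23\ \text{ and }\ \beta\le\tfrac23,\qquad\text{or}\qquad d\le\tfrac78\ \text{ and }\ \beta\le\tfrac35.
\end{equation}

\subsection{Intermediate intervals: $d/7\le\ell\le d/2$}
Take $a=0$, $b=\pi m$ and $c=b/2$. Then
\[
\beta=\frac2\pi\arctan\sqrt{1+2\cos(\pi m/2)}\le\frac23.
\]
We have $d\le7/8$. If $d>2/3$, then $m>3/4$ and $\beta<3/5$. So \eqref{beta} holds.

Put $x=\pi\ell/m\in[\pi/8,\pi/3]$ and $W(y)=\mathbf 1_{y>x/\pi}-y$. By \eqref{V},
\[
\V(k)+\beta s=\tfrac12m^2\,T_{0,q}W(\tfrac12),\qquad q=(1-m)/m.
\]
Since $k_{0,\pi,t}=\mathbf 1_{[-t,t]}$, formula \eqref{V} with $m=1$ and $\ell=x/\pi$ shows that
\begin{equation}\label{T00}
\tfrac12T_{0,0}W(t/\pi)=g_{\mathbf 1_{[-t,t]}}(x)=-\frac1{2\pi}\int_0^t\log|2\cos\theta-2\cos x|\dd\theta\qquad(0<t<\pi).
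\end{equation}
As $x\le\pi/3$, the logarithm is first negative and then positive, and its integral over $(0,\pi)$ is zero. So \eqref{T00} is non-negative. Lemma \ref{compare} now gives $\V(k)+\beta s\ge m^2\phi(x)$, where $\phi(x)$ is the value of \eqref{T00} at $t=\pi/2$.

Since $d=m(1-x/\pi)$, it remains to check that $\phi(x)\ge0.364(1-x/\pi)^2$. Here $\pi\phi(0)=0.91596\ldots$ is Catalan's constant, $\phi'(0)=0$, and $\phi''(x)=-\sec x/(2\pi)$. By concavity, only the two endpoints need checking. From $\sec y\le1+(y/x)^2(\sec x-1)$ for $0\le y\le x$, we get
\[
\pi\phi(x)\ge0.9159-\frac{x^2(5+\sec x)}{24}.
\]
This gives $\phi(\pi/8)>0.279>0.364\,(7/8)^2$ and $\phi(\pi/3)>0.189>0.364\,(2/3)^2$, as required.

\subsection{Long intervals: $\ell\ge d/2$}
Here $d\le2/3$. Take $a=\pi\ell$, $b=\pi m$ and $c=a+(b-a)x_*$, where
\[
x_*=1-\frac3{2\pi}\arccos\frac14=0.3706\ldots.
\]
Then $p=\ell/d\ge1/2$. Since $\sin\theta/\theta$ decreases on $(0,\pi)$,
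\[
\frac1{1+\tau(c)^2}=\frac{\cos a-\cos c}{\cos a-\cos b}\ge\frac{c^2-a^2}{b^2-a^2}=\frac{x_*(2p+x_*)}{2p+1}\ge\frac{x_*(1+x_*)}2>\frac14.
\]
So $\beta<2/3$ and \eqref{beta} holds.

The weight in \eqref{V} is now a positive multiple of $W(y)=1-y$. Applying Lemma \ref{compare}, and then reflecting $\Omega_{1/2,0}$ onto $\Omega_{0,1/2}$, we find
\[
\frac{\V(k)+\beta s}{d^2}=\frac12T_{p,q}W(x_*)\ge\frac12T_{1/2,0}W(x_*)=\frac9{8\pi^2}\int_0^{2\pi/3}\theta\,\g_{0,2\pi/3}\big(\theta,\arccos\tfrac14\big)\dd\theta.
\]
In the last integral use \eqref{Gamma}, with $y_0^2=1/2$ and $\theta=2\arcsin(\sqrt3\,y/2)$. The Taylor series of $\theta\,\mathrm d\theta/\mathrm dy$ has non-negative coefficients, so
\[
\theta\,\frac{\mathrm d\theta}{\mathrm dy}\ge3\Big(y+\frac{y^3}2+\frac{3y^5}{10}+\frac{27y^7}{140}\Big).
\]
By \eqref{moments}, the integrals of $\Gamma$ against $y,y^3,y^5,y^7$ are $\pi/4$ times $1,\frac12,\frac7{24},\frac3{16}$. Therefore
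\[
\frac{\V(k)+\beta s}{d^2}\ge\frac{27}{32\pi}\Big(1+\frac14+\frac7{80}+\frac{81}{2240}\Big)>0.368.
\]
This proves \eqref{goal} and completes the proof of Theorem \ref{T5}(i).

\section{A prescribed interval}\label{S6}

\subsection{Proof of Theorem \ref{T5}(ii)}
As in \cite{SW}, the shape of an extremal measure is forced by the concavity of $\psi$. If $\E_s(\ell,d)=0$, then $k=1=k_{0,\pi,\pi}-k_{0,\pi,0}$ is extremal. So suppose that $\E_s(\ell,d)>0$.

Choose optimal $k$ and $\mu$ in \eqref{dual}. Averaging with their reflections, we may take both to be even. Write $g=g_k$ and $U=U_\mu$. Since $\V(k)>0\ge\min_\T g$, we have $\min_Ig>\min_\T g$, and $k$ is not constant. Let $S=\supp\mu\setminus\{\pm\pi\ell\}$. Equality in \eqref{weak} has two consequences:
\begin{enumerate}
\item[(a)] $g=\min_Ig$ on $S\cap I$, and $g=\min_\T g$ on $S\setminus I$;
\item[(b)] $k=1$ a.e.\ on $\{U<s\}$, and $k=0$ a.e.\ on $\{U>s\}$.
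\end{enumerate}
Since $g=-\psi*k=\psi*(1-k)$, the function $g$ is strictly convex on open intervals where $k=0$, and strictly concave on those where $k=1$. Each point of $S$ is a local minimum of $g$, and $\{U<s\}$ is open. Hence $U\ge s$ on $\overline S$.

On each component of $\T\setminus\supp\mu$, the potential $U$ is strictly concave, up to and including the endpoints. If both endpoints were in $S$, then $U>s$ on the component, and $g$ would be strictly convex there. This contradicts (a), since such a component lies inside $I$, lies outside $I$, or contains an endpoint of $I$, and we apply the argument only in the first two cases. It follows that $S\cap I$ and $S\setminus I$ are connected. Write their closures as $[-a,a]$ and $[b,2\pi-b]$, with $a=0$ or $b=\pi$ if the respective set is empty. By (a) we have $a\le\pi\ell<b$, and $\HH(k)=0$ a.e.\ on these two intervals.

On $(\pi\ell,b)$ the function $U$ is strictly concave, and either $U(b)\ge s$, or $b=\pi$ and $U'(\pi)=0$. In both cases there is $c_2\in[\pi\ell,b]$ with $U<s$ on $(\pi\ell,c_2)$ and $U>s$ on $(c_2,b)$. The same argument on $(a,\pi\ell)$ gives $c_1$. By (b), $k=\mathbf 1_{(c_1,c_2)}$ a.e.\ on $(a,b)$.

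Let $f=k-(k_{a,b,c_2}-k_{a,b,c_1})$. Then $f=0$ for $a<|\theta|<b$, and $\HH(f)=0$ elsewhere by Lemma \ref{Lmagic}. So $(f+i\HH(f))^2$ belongs to the Hardy space $H^1$ and is real on the circle. It is therefore constant. Thus $f$ is constant, and so $f=0$.

\subsection{The limiting problem on the line}
As $d\to0$, the two endpoints of $I$ cease to interact. For $x,y\in(-1,1)$ and $0\le\xi\le\frac12$, define
\[
\tau_\infty(x)=\sqrt{\frac{1-x}{1+x}},\qquad
\g_\infty(x,y)=\log\left|\frac{\tau_\infty(x)+\tau_\infty(y)}{\tau_\infty(x)-\tau_\infty(y)}\right|,
\]
\[
u_\xi(x)=\sqrt{1-x^2}-\frac{\g_\infty(x,-\xi)}{2\sqrt{1-\xi^2}},\qquad
J_\xi=\xi+\frac{\arccos\xi}{2\sqrt{1-\xi^2}},\qquad A_\xi=\int_{-1}^1u_\xi^+(x)\dd x.
\]
We extend $\g_\infty(\cdot,y)$ and $u_\xi$ by zero to $\R$. The constant of Theorem \ref{T3} is given by
\begin{equation}\label{C1}
C_1^2=\max_{0\le\xi\le1/2}\frac{2J_\xi^2}{\pi A_\xi}.
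\end{equation}
The approximation $C_1\approx1.387$ comes from evaluating \eqref{C1} numerically and is not used in the proof.

Let $Z$ be the holomorphic function in the upper half-plane with $Z(\infty)=0$ and
\[
Z'(\zeta)=\frac{\zeta^2+\xi\zeta-\frac12}{(\zeta+\xi)\sqrt{\zeta^2-1}}-1,
\]
where $\sqrt{\zeta^2-1}\sim\zeta$ at infinity. Then $Z'=O(|\zeta|^{-3})$ at infinity, and $Z$ is bounded apart from a logarithmic singularity at $-\xi$. So $Z\in H^1\cap H^2$. Differentiation shows that $\im Z=u_\xi$ on $\R$. Writing $\Psi=\re Z$, we get
\[
\HH(\Psi)=u_\xi,\qquad\int_\R u_\xi=0.
\]
The measure $\nu=\mathrm dx+\mathrm d\Psi$ is non-negative. Indeed, its density is $1+Z'\ge0$ for $|x|>1$, because $\xi\le\frac12$, and in $[-1,1]$ it consists of a positive point mass at $-\xi$. Finally,
\[
\Psi(-\xi+0)=1+\xi-\int_1^\infty Z'(x)\dd x=J_\xi.
\]

\subsection{Proof of Theorem \ref{T5}(iii)}
Fix $0<\ell<1$. For small $\delta>0$ put $x(\theta)=(\theta-\pi\ell)/\delta-\xi$. Implied constants may depend on $\ell$ and $\xi$.

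\subsubsection{Upper bound}
Let $\Psi_\delta$ be the $2\pi$-periodization of $\delta\Psi(x(\theta))-\delta\Psi(x(-\theta))$, and let $\mu_\delta=\lambda+\frac1{2\pi}\mathrm d\Psi_\delta$. Comparing Fourier coefficients gives
\[
U_{\mu_\delta}(\theta)=\tfrac12\HH(\Psi_\delta)(\theta)=\tfrac\delta2\,u_\xi\big(x(|\theta|)\big)\qquad\text{for a.e. }|\theta|\le\pi.
\]
On $[0,\pi]$, the function $\Psi_\delta(\theta)-\delta\Psi(x(\theta))$ and its derivative are $O(\delta^3)$. So, for a suitable constant $M$, the measure $\mu=(1-M\delta^3)\mu_\delta+M\delta^3\lambda$ is a probability measure with
\[
\mu(I)=\ell+\frac{\delta J_\xi}\pi+O(\delta^3),\qquad h_0(\mu)\le\frac{\delta^2A_\xi}{2\pi}.
\]
Choosing $\xi$ optimally and using \eqref{dual}, we get $\limsup_{d\to0}\E_0(\ell,d)/d^2\le C_1^{-2}$.

\subsubsection{Lower bound}
Let $\xi<\frac12$. The formula for $Z'$ shows that $u_\xi$ has exactly two zeros $x_1<-\xi<x_2$ in $(-1,1)$, and that it is negative precisely between them. They depend continuously on $\xi$, and $x_1\to-1$ as $\xi\to\frac12$. Put
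\[
F=\g_\infty(\cdot,x_2)-\g_\infty(\cdot,x_1),\qquad R(x)=\frac1\pi\int_x^\infty F(y)\dd y.
\]
On $(-1,1)$, the function $F$ changes sign once, from negative to positive, at the point where $\tau_\infty^2=\tau_\infty(x_1)\tau_\infty(x_2)$. The integral $\int_{-1}^{-\xi}F$ is negative for $\xi=0$, when that point is the origin. It is positive for $\xi$ near $\frac12$, since $\g_\infty(\cdot,x_1)\to0$ in $L^1$. Fix a value of $\xi$ for which the integral vanishes. Then
\[
R\ge R(-1)\,\mathbf 1_{(-\infty,-\xi]}\ge0,
\]
and the first inequality is an equality on $\supp\nu$. Let $Q$ be the integral over $\R$ of the difference of its two sides.

Repeat the proof of Lemma \ref{Lmagic} in the upper half-plane, with $w=\sqrt{(\zeta-1)/(\zeta+1)}$, for $x_2$ and for $x_1$, and subtract. This gives $\HH(R')=K-\alpha$, where $\alpha$ is a constant, $0\le K\le1$, and $K=\mathbf 1_{(x_1,x_2)}$ on $(-1,1)$. Since $\HH$ is an isometry and $\int u_\xi=0$,
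\begin{equation}\label{identity}
R(-1)J_\xi-Q=\int_\R R\dd\Psi=-\int_\R R'\,\Psi\dd x=-\int_\R(K-\alpha)\,u_\xi\dd x=A_\xi.
\end{equation}

Now let $f(\theta)=\frac\delta2R(x(|\theta|))$ for $|\theta|\le\pi$. The derivative $f'$ has $L^1$ norm $O(\delta)$ and is supported within $2\delta$ of $\pm\pi\ell$. The periodic Hilbert kernel is $\frac1{2\pi}\cot(t/2)=\frac1{\pi t}+O(1)$ for $|t|\le\pi$. Hence
\[
2\HH(f')(\theta)=K\big(x(|\theta|)\big)-\alpha+O(\delta).
\]
By \eqref{gk}, there are $k\in\mathcal A$ and $L=1+O(\delta)$ with $Lg_k=f-\widehat f(0)$. Choose $\delta=\pi d/J_\xi$. Then \eqref{identity} gives
\[
L\,\V(k)=(\ell+d)\,\frac\delta2R(-1)-\widehat f(0)=\frac{d\,\delta}2R(-1)-\frac{\delta^2Q}{2\pi}=\frac{\pi A_\xi}{2J_\xi^2}\,d^2\ge C_1^{-2}d^2.
\]
Hence $\liminf_{d\to0}\E_0(\ell,d)/d^2\ge C_1^{-2}$, and the proof of Theorem \ref{T5} is complete.

\end{document}
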